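\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Brd}{Brd}
\DeclareMathOperator{\abrd}{abrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\chr}{char}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\B}{\mathcal B}

\begin{document}
\title[The Brauer $p$-dimension of HDV-fields]{The exact Brauer
$p$-dimension of Henselian discrete valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(K,v)$ be a Henselian discrete valued field with residue field $k$
of characteristic $p>0$, and let $[k:k^p]=p^n$. We show that the Brauer
$p$-dimension of $K$ is $n$ or $n+1$. It is $n$ if and only if
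$\ind(\beta_L)\le p^{j(n-1)}$ whenever $\beta\in\Br(k)$ is killed by
$p^j$ and $L/k$ is cyclic of degree $p^j>1$. The case $n\le1$ is due to
Chipchakov. The upper bound completes the proof of a conjecture of
Bhaskhar and Haase, which was open for $p=2$. These results come from an
index bound for wild defectless division algebras over Henselian fields
of arbitrary rank.
\end{abstract}
\maketitle

\section{Introduction}

For a field $E$ and a prime $p$, let $\Br(E)_p$ be the $p$-component of
the Brauer group, and let $d(E)$ be the class of finite-dimensional
central division $E$-algebras. We write $\ind(\alpha)$ and $\exp(\alpha)$
for the Schur index and the order of a Brauer class $\alpha$, and
$\alpha_L$ for its image over an extension $L$. The Brauer $p$-dimension
$\Brd_p(E)$ is the least integer $d\ge0$ such that
$\ind(\alpha)\mid\exp(\alpha)^d$ for all $\alpha\in\Br(E)_p$, or $\infty$
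if there is none. Its supremum over the finite separable extensions of
$E$ is the absolute Brauer $p$-dimension $\abrd_p(E)$.

Let $(K,v)$ be a Henselian discrete valued field (an HDV-field) whose
residue field $k$ has characteristic $p$, with $[k:k^p]=p^n$. Chipchakov
\cite[Theorem~2.3]{C1} proved that $\Brd_p(K)\le1$ if and only if
$n\le1$ and $k$ is $p$-quasilocal. The latter means that every cyclic
extension of $k$ of degree $p$ embeds in every algebra in $d(k)$ of
degree $p$. His results determine $\Brd_p(K)$ for $n\le1$.

For larger $n$, the general results have been bounds. Parimala and Suresh
\cite{PS} obtained the upper bound $2n$ for complete $K$. Bhaskhar and
Haase \cite{BH} conjectured that $n\le\abrd_p(K)\le n+1$, and proved the
upper bound for $n\le3$. The lower bound is a theorem of Chipchakov
\cite{C2}. When $\chr K=p$, the upper bound follows from Albert's theory
of $p$-algebras. When $\chr K=0$, Srimathy \cite{Sr} proved it if
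$p\ne2$ or $\Br(k)_2=0$. She also showed that the splitting fields used
in her proof can fail to split when $p=2$.

Deciding between $n$ and $n+1$ requires a better bound for wildly
ramified classes. Zhao \cite{Z}, extending work of Kato \cite{Ka} on the
case $n=1$, showed that a wild class of exponent $p$ has index at most
$p^n$ if its Swan conductor is prime to $p$, or if $p=n=2$. He reduced
the remaining cases to a conjecture on symbol lengths. A related bound
over maximally complete fields of characteristic $p$ with perfect residue
field is due to Aravire and Jacob \cite{AJ}.

In this paper we prove the bound for wild classes unconditionally, in
all exponents, and use it to compute $\Brd_p(K)$ for all $p$ and $n$. The
proof does not use Swan conductors or symbol lengths. It rests on the
graded methods of Hwang, Tignol and Wadsworth \cite{HW,TW}, and it
applies to valuations of any rank.

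\section{Statements of the main results}

Throughout, $(K,v)$ is a Henselian field with value group $v(K)$ and
residue field $k$ of characteristic $p>0$. We put
\[
[k:k^p]=p^n,\qquad |v(K)/pv(K)|=p^\tau,\qquad N=n+\tau,
\]
and assume $1\le N<\infty$. For an HDV-field, $\tau=1$ and $N=n+1$.
(If $v$ is discrete and $[k:k^p]$ is infinite, then $\Brd_p(K)=\infty$
by \cite{C2}.) We shall use the following lower bounds of Chipchakov.

\begin{prop}\label{lower}
We have $\Brd_p(K)\ge N-1$ in each of these cases:

{\rm(a)} $(K,v)$ is an HDV-field
{\rm(}\cite{C2}; see also \cite[Proposition~2.2]{C1}{\rm)};

{\rm(b)} $\chr K=p$ and $\tau\ge1$
{\rm(}\cite[Lemmas~2.3 and 3.1]{C3}{\rm)}.
\end{prop}

Consider the following condition on $k$.
\begin{itemize}
\item[$(Q_\tau)$] For every $j\ge1$, every Galois extension $L/k$ with
group $(\ZZ/p^j\ZZ)^\tau$, and every $\beta\in\Br(k)$ with $p^j\beta=0$,
we have $\ind(\beta_L)\le p^{j(n-1)}$.
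\end{itemize}
For $n=0$ it says that no such $L$ exists. For $n=1$, the condition
$(Q_1)$ is equivalent to $p$-quasilocality (Corollary~\ref{small}).

\begin{theo}\label{main}
Let $(K,v)$ be an HDV-field. Then $\Brd_p(K)=n$ if $k$ satisfies
$(Q_1)$, and $\Brd_p(K)=n+1$ otherwise.
\end{theo}

In particular, $\Brd_p(K)$ depends only on $k$, and not on the
characteristic of $K$ or on $v(p)$. The next corollary contains the
conjecture of Bhaskhar and Haase for every prime.

\begin{coro}\label{abs}
Let $(K,v)$ be an HDV-field. Then $n\le\abrd_p(K)\le n+1$. The value $n$
is taken if and only if $\ind(\beta_L)\le p^{n-1}$ whenever $k_1/k$ is
finite, $L/k_1$ is cyclic of degree $p$, and $\beta\in\Br(k_1)$ is killed
by $p$.
\end{coro}

In Theorem~\ref{main}, by contrast, it is not enough to test $j=1$; see
Proposition~\ref{example}.

A class in $\Br(K)_p$, or the division algebra representing it, is
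\emph{tame} if it is split by the maximal inertial extension of $K$, and
\emph{wild} otherwise. The valuation $v$ extends uniquely to each
$D\in d(K)$. We call $D$ \emph{defectless} if $[D:K]$ is the product of
its residue degree and its ramification index. Our main tool is the
following inequality.

\begin{theo}\label{wild}
Let $\alpha\in\Br(K)_p$ be a wild class represented by a defectless
division algebra. Then $\ind(\alpha)$ divides $p^{N-1}\ind(p\alpha)$.
\end{theo}

Over an HDV-field, all algebras in $d(K)$ are defectless
\cite[Proposition~2.2]{TY}. Hence every wild class of exponent $p$ has
index at most $p^n$. The factor $p^{N-1}$ is optimal: if $k$ is separably
closed, all nonzero classes in $\Br(K)_p$ are wild, and a smaller factor
would contradict Proposition~\ref{lower}(a).

Division algebras over maximally complete fields are also defectless. So
the following extension of Theorem~\ref{main} applies to these fields.

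\begin{theo}\label{general}
Suppose that every $D\in d(K)$ of $p$-primary degree is defectless. Then
$\Brd_p(K)\le N$, with equality if and only if $(Q_\tau)$ fails. If
$(Q_\tau)$ holds, $\chr K=p$ and $\tau\ge1$, then $\Brd_p(K)=N-1$.
\end{theo}

For maximally complete fields of characteristic $p$ with perfect or local
residue field, this is contained in
\cite[Proposition~3.5 and Corollary~3.6]{C3}. Outside the two cases of
Proposition~\ref{lower}, we decide only whether $\Brd_p(K)=N$.

For a field $E$, let $X(E)$ be the group of continuous characters of its
absolute Galois group with values in $\mathbb Q_p/\ZZ_p$. For
$\chi\in X(E)$ and $a\in E^*$, the class of the associated cyclic algebra
is written $(\chi,a)$; it is additive in $\chi$ and multiplicative in
$a$. If $\chr E=p$ and $\chi$ is the Artin--Schreier character of $y$, we
write $[y,a)$ for this algebra and for its class.

Section~3 collects facts on indices and graded algebras. The three
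theorems are proved in Section~4. Section~5 contains the proof of
Corollary~\ref{abs}, some special cases, and the example mentioned above.

\section{Preliminaries}

\begin{lemm}\label{index}
Let $E$ be a field and $\alpha\in\Br(E)_p$.

{\rm(a)} If $\alpha\ne0$, then $\ind(p\alpha)$ divides $\ind(\alpha)/p$.

{\rm(b)} If $\chr E=p$, then $\ind(\alpha_{E^{1/p}})=\ind(p\alpha)$.
Hence, if $[E:E^p]=p^m$, then $\ind(\alpha)\mid p^m\ind(p\alpha)$ and
$\Brd_p(E)\le m$.

{\rm(c)} If $\chr E=p$, then $X(E)$ is divisible, and the classes
$(\chi,a)$ generate $\Br(E)_p$.
\end{lemm}

\begin{proof}
These facts are classical. If $D$ represents $\alpha$ and has degree
$p^s$, then $\lambda^pD$ represents $p\alpha$ and has degree
$\binom{p^s}{p}$ \cite[\S3.A]{KMRT}. This number is not divisible by
$p^s$, which gives (a). The Frobenius isomorphism $E^{1/p}\to E$ carries
$\alpha_{E^{1/p}}$ to $p\alpha$, which gives (b). Part (c) consists of
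theorems of Witt and Teichm\"uller; see \cite[Ch.~9]{GS}.
\end{proof}

Choose $\pi_1,\dots,\pi_\tau\in K^*$ whose values form a basis of
$v(K)/pv(K)$. A superscript $K$ denotes the inertial lift of a Brauer
class or a character from $k$ to $K$. The next lemma is the description
of inertially split algebras by Jacob and Wadsworth
\cite[Theorems~5.6 and 5.15, Lemma~5.14]{JW}.

\begin{lemm}\label{tame}
The map
$(\beta,\chi_1,\dots,\chi_\tau)\mapsto
\alpha=\beta^K+\sum_i(\chi_i^K,\pi_i)$
is an isomorphism of $\Br(k)_p\oplus X(k)^\tau$ onto the group of tame
classes. Moreover,
\[
\ind(\alpha)=[L:k]\ind(\beta_L),
\]
where $L/k$ is the abelian extension whose character group is generated
by the $\chi_i$.
\end{lemm}

All gradings below are by subgroups of the divisible hull of $v(K)$. A
\emph{graded division ring} is a graded ring in which the nonzero
homogeneous elements are invertible. It is a domain, and its graded
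modules have homogeneous bases. A commutative one is a \emph{graded
field}. For a graded field $R$, let $R_0$ be its component of degree $0$
and $q(R)$ its fraction field. If $\Delta$ is a graded division ring of
finite rank over its centre $Z$, then $q(\Delta)=\Delta\otimes_Zq(Z)$
lies in $d(q(Z))$.

The valuation filtration on $D\in d(K)$ gives a graded division ring
$\gr D$, which is an algebra over the graded field $\gr K$. The algebra
$D$ is defectless exactly when $[\gr D:\gr K]=[D:K]$. For $R=\gr K$ we
have
\begin{equation}\label{prank}
[q(R):q(R)^p]=[R:R^p]=[k:k^p]\cdot|v(K)/pv(K)|=p^N .
\end{equation}

For a graded field $R$ of characteristic $p$, let $\B(R)$ be the subgroup
of $\Br(q(R))$ generated by the classes $(\chi,x)$, where
$\chi\in X(R_0)$ and $x\in R$ is nonzero and homogeneous.

\begin{lemm}\label{graded}
Let $R=\gr K$.

{\rm(a)} An algebra $D\in d(K)$ of $p$-primary degree is tame if and only
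if it is defectless and the centre of $\gr D$ is $R$.

{\rm(b)} The map $[D]\mapsto[q(\gr D)]$ is an index-preserving
isomorphism of the group of tame classes onto $\B(R)$.

{\rm(c)} Let $Z/R$ be a finite extension of graded fields. If $\Delta$ is
a graded division ring with centre $Z$ and $[\Delta:Z]$ is a power of
$p$, then $[q(\Delta)]\in\B(Z)$.
\end{lemm}

\begin{proof}
Hwang and Wadsworth \cite[Sects.~4 and 5]{HW} prove (a). They also prove
that $D\mapsto\gr D$ identifies the tame Brauer group of $K$ with the
graded Brauer group of $R$, which embeds in $\Br(q(R))$ with indices
preserved. Under these maps $\beta^K$ goes to $\beta_{q(R)}$, and
$(\chi^K,a)$ goes to $(\chi,\tilde a)$, where $\tilde a\in R$ is the
leading term of $a$. So the $p$-primary part of the image is $\B(R)$, by
Lemmas \ref{tame} and \ref{index}(c). This proves (b). For (c), apply the
same results to the Henselization of $q(Z)$ for the valuation defined by
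the grading; its associated graded field is $Z$.
\end{proof}

The last lemma of this section is a special case of the theory of gauges
of Tignol and Wadsworth \cite{TW}. We include a proof.

\begin{lemm}\label{gauge}
Let $(K',v)$ be a Henselian valued extension of $(K,v)$. Put $R=\gr K$
and $R'=\gr K'$. Let $D\in d(K)$ and $T\in d(K')$ be defectless, and put
$G=\gr D\otimes_R\gr T$. Suppose that $A=G\otimes_{R'}q(R')$ is simple,
with centre $C$. Then
\[
\ind(D\otimes_KT)^2=[C:q(R')]\ind(A)^2 .
\]
\end{lemm}

\begin{proof}
Homogeneous bases of $\gr D$ over $R$ and of $\gr T$ over $R'$ lift to
bases $(d_i)$ of $D$ and $(t_j)$ of $T$, since these algebras are
defectless. On $B=D\otimes_KT$ define
\[
g\Bigl(\sum a_{ij}\,d_i\otimes t_j\Bigr)
=\min\bigl(v(a_{ij})+v(d_i)+v(t_j)\bigr),\qquad a_{ij}\in K'.
\]
Then $g(bb')\ge g(b)+g(b')$, and the graded ring associated with $g$ is
$G$. Since $A$ is simple, $G$ has no nonzero proper homogeneous ideal. By
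the graded Wedderburn theorem \cite[Sect.~1]{HW}, there is an idempotent
$\bar e\in G_0$ such that $\Theta=\bar eG\bar e$ is a graded division
ring.

Let $O$ be the valuation ring of $K'$, and let $b\in B$ with $g(b)=0$
lift $\bar e$. Left multiplication by $b$ does not decrease $g$. Hence
the principal minors of its matrix in the basis $(d_i\otimes t_j)$ lie in
$O$, and $b$ is integral over $O$. As $O$ is Henselian, $O[b]$ is a finite
product of local rings. So $\bar e$ lifts to an idempotent $e\in O[b]$.

The projection $u\mapsto eue$ does not decrease $g$. If $V$ is its
kernel, it follows that $\gr(eBe)=\Theta$ and $G=\Theta\oplus\gr V$. For
each subspace $W\subset B$ we have $[\gr W:R']\le[W:K']$, with equality
for $W=B$. Therefore $[eBe:K']=[\Theta:R']$. Since $\Theta$ is a domain,
so are $eBe$ and $\bar eA\bar e=\Theta\otimes_{R'}q(R')$. They are thus
the underlying division algebras of $B$ and $A$. Comparing their
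dimensions gives the formula.
\end{proof}

\section{Proof of the main theorems}

We shall tensor a wild algebra with a tame one that cancels as much of it
as possible. The key step is to choose the tame algebra with a very large
index. This can be done after adjoining indeterminates together with all
their $p$-power roots, an operation that leaves $N$ unchanged.

We begin with a standard skew polynomial computation.

\begin{lemm}\label{step}
Let $F$ be a field of characteristic $p$, let $x\in F\setminus F^p$, and
let $\beta\in\Br(F)$. Put $F_1=F(x^{1/p})$ and $F'=F(y^{1/p^\infty})$,
where $y$ is an indeterminate. Then
\[
\ind\bigl(\beta_{F'}+[y,x)\bigr)=p\ind(\beta_{F_1}).
\]
\end{lemm}

\begin{proof}
The index over $F'$ is attained over some $F(y^{1/p^i})$, where
$[y,x)=[y^{1/p^i},x)$. It therefore suffices to prove the formula with
$F(y)$ in place of $F'$.

Let $B$ be a central simple algebra representing $\beta$. Put
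$B_1=B\otimes_FF_1$ and $z=x^{1/p}$. Let $\partial$ be the derivation of
$B_1$ with $\partial B=0$ and $\partial z=z$. In the skew polynomial ring
$\Lambda=B_1[S;\partial]$ we have $Sz=z(S+1)$, and $y=S^p-S$ is central.
Hence
\[
A:=\Lambda\otimes_{F[y]}F(y)\cong B\otimes_F[y,x).
\]
Write $B_1=M_t(\Theta)$ with $\Theta$ a division algebra, and let $e$ be
the first diagonal matrix unit. The leading coefficient in $S$ of any
element of $e\Lambda e$ lies in $eB_1e\cong\Theta$. So $e\Lambda e$ is a
domain, and $eAe$ is a division algebra. Since $A\cong M_t(eAe)$, we get
$\ind(A)=p\deg(B)/t=p\deg(\Theta)$.
\end{proof}

For a graded field $R$ of characteristic $p$ and indeterminates
$y_1,y_2,\dots$, put
\[
R^{(d)}=R\otimes_{R_0}R_0\bigl(y_1^{1/p^\infty},\dots,
y_d^{1/p^\infty}\bigr).
\]
This is a graded field with fraction field
$q(R)(y_1^{1/p^\infty},\dots,y_d^{1/p^\infty})$. If $Z/R$ is a finite
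extension of graded fields, then $Z^{(d)}=Z\otimes_RR^{(d)}$. We call
$Z/R$ \emph{purely inseparable} if $z^{p^i}\in R$ for each homogeneous
$z\in Z$ and some $i$.

\begin{prop}\label{descent}
Let $Z/R$ be a purely inseparable extension of graded fields of degree
$p^d$, and let $c\in\B(Z)$. Then there is $\gamma\in\B(R^{(d)})$ such that
$\gamma$ and $c$ have the same image in $\B(Z^{(d)})$ and
\[
\ind(\gamma)=p^d\ind(c).
\]
\end{prop}

\begin{proof}
We use induction on $d$; for $d=0$ take $\gamma=c$. Let $d\ge1$. Choose a
homogeneous $z\in Z\setminus R$ with $x=z^p\in R$. Then $P=R[z]$ is a
graded field of degree $p$ over $R$. By induction there is
$\gamma_1\in\B(P^{(d-1)})$ of index $p^{d-1}\ind(c)$ with the same image
as $c$ in $\B(Z^{(d-1)})$.

The map $\B(R^{(d-1)})\to\B(P^{(d-1)})$ is surjective. Indeed, let
$(\chi,w)$ be one of the generators of the second group. The extension of
components of degree $0$ is purely inseparable. So, by
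Lemma~\ref{index}(c), $\chi$ is the restriction of $p\psi$ for some
$\psi\in X(R^{(d-1)}_0)$. Then $(\chi,w)$ is the image of $(\psi,w^p)$,
and $w^p\in R^{(d-1)}$.

Choose a preimage $\gamma_0\in\B(R^{(d-1)})$ of $\gamma_1$, and put
\[
\gamma=\gamma_0+[y_d,x)\in\B(R^{(d)}).
\]
The second summand vanishes over $P^{(d)}$, so $\gamma$ and $c$ have the
same image in $\B(Z^{(d)})$. Lemma~\ref{step}, applied to
$F=q(R^{(d-1)})$, gives $\ind(\gamma)=p\ind(\gamma_1)=p^d\ind(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
Let $D\in d(K)$ represent $\alpha$. Put $R=\gr K$ and $\Delta=\gr D$, and
let $Z$ be the centre of $\Delta$.

First, $Z/R$ is purely inseparable. Let $z\in Z$ be the leading term of
$u\in D^*$, and let $m=[K(u):K]$, a power of $p$. By Wedderburn's
factorization theorem \cite[(16.9)]{Lam}, some product of $m$ conjugates
of $u$ lies in $K$. Each conjugate has leading term $z$, because $z$ is
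central. Hence $z^m\in R$.

Let $c=[q(\Delta)]$, which lies in $\B(Z)$ by Lemma~\ref{graded}(c). As
$D$ is defectless, $\ind(\alpha)^2=[Z:R]\ind(c)^2$. Thus, for some
integer $s$,
\begin{equation}\label{e1}
[Z:R]=p^{2s},\qquad \ind(\alpha)=p^s\ind(c).
\end{equation}
Since $D$ is wild, Lemma~\ref{graded}(a) shows that $s\ge1$.

Put $R'=R^{(2s)}$ and $Z'=Z^{(2s)}$. By Proposition~\ref{descent}, there
is $\gamma\in\B(R')$ with the same image as $c$ in $\B(Z')$ and with
\begin{equation}\label{e2}
\ind(\gamma)=p^{2s}\ind(c).
\end{equation}
Adjoin to $K$ indeterminates $Y_1,\dots,Y_{2s}$ and compatible systems of
their $p$-power roots. Give this field the Gauss valuation, and let $K'$
be its Henselization. Then $v(K')=v(K)$, the residue field of $K'$ is
$k'=k(y_1^{1/p^\infty},\dots,y_{2s}^{1/p^\infty})$, and $\gr K'=R'$.
Moreover $[k':k'^p]=p^n$. So \eqref{prank} for $K'$ and
Lemma~\ref{index}(b) give
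\begin{equation}\label{e3}
\ind(\gamma)\mid p^N\ind(p\gamma).
\end{equation}

By Lemma~\ref{graded}(b), there is a tame algebra $T\in d(K')$ with
$[q(\gr T)]=-\gamma$, and $\ind(p[T])=\ind(p\gamma)$. We apply
Lemma~\ref{gauge} to $D$ and $T$. The algebra $A$ of that lemma is
\[
\bigl(q(\Delta)\otimes_{q(Z)}q(Z')\bigr)\otimes_{q(R')}q(\gr T).
\]
It is central simple over $q(Z')$, with class
$c_{q(Z')}-\gamma_{q(Z')}=0$. Since $[q(Z'):q(R')]=p^{2s}$, the class
$\delta=\alpha_{K'}+[T]$ has index $p^s$.

As $s\ge1$, Lemma~\ref{index}(a) gives $\ind(p\delta)\mid p^{s-1}$. Now
$p[T]=p\delta-p\alpha_{K'}$, and so
\begin{equation}\label{e4}
\ind(p\gamma)\mid p^{s-1}\ind(p\alpha).
\end{equation}
By \eqref{e2}, \eqref{e3} and \eqref{e4}, the integer $p^{2s}\ind(c)$
divides $p^{N+s-1}\ind(p\alpha)$. Divide by $p^s$ and use \eqref{e1}.
\end{proof}

It remains to examine the tame classes.

\begin{lemm}\label{crit}
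Every tame class satisfies $\ind(\alpha)\le\exp(\alpha)^N$. The
inequality $\ind(\alpha)\le\exp(\alpha)^{N-1}$ holds for all tame classes
if and only if $k$ satisfies $(Q_\tau)$.
\end{lemm}

\begin{proof}
Let $\alpha$ be tame of exponent $p^j>1$, and write it as in
Lemma~\ref{tame}. Then $p^j$ kills $\beta$ and the group $H$ generated by
the $\chi_i$. Hence $[L:k]=|H|\le p^{j\tau}$, and
$\ind(\beta_L)\le p^{jn}$ by Lemma~\ref{index}(b). This proves the first
assertion.

Assume $(Q_\tau)$. If $H$ has rank less than $\tau$, then
$|H|\le p^{j(\tau-1)}$, so $\ind(\alpha)\le p^{j(N-1)}$. Suppose that $H$
has rank $\tau$. As $X(k)$ is divisible, $H$ lies in a subgroup
isomorphic to $(\ZZ/p^j\ZZ)^\tau$. Let $L'\supset L$ be the corresponding
extension. Then
\[
\ind(\alpha)=[L:k]\ind(\beta_L)\le[L':k]\ind(\beta_{L'})
\le p^{j\tau}p^{j(n-1)}=p^{j(N-1)}.
\]

Conversely, let $j$, $L$ and $\beta$ violate $(Q_\tau)$. Take for the
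$\chi_i$ a basis of the character group of $L/k$. The resulting class
$\alpha$ is killed by $p^j$, and its index is
$p^{j\tau}\ind(\beta_L)>p^{j(N-1)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
Put $m=N-1$ if $(Q_\tau)$ holds, and $m=N$ otherwise. We prove
$\ind(\alpha)\le\exp(\alpha)^m$ for $\alpha\in\Br(K)_p$ by induction on
$\exp(\alpha)$. For tame $\alpha$, including $\alpha=0$, this is
Lemma~\ref{crit}. For wild $\alpha$, Theorem~\ref{wild} gives
\[
\ind(\alpha)\le p^{N-1}\ind(p\alpha)\le p^m\exp(p\alpha)^m=\exp(\alpha)^m.
\]
Thus $\Brd_p(K)\le m$. Equality holds by Lemma~\ref{crit} if $(Q_\tau)$
fails. If $(Q_\tau)$ holds, we have equality in the two cases of
Proposition~\ref{lower}. Since division algebras over HDV-fields are
defectless, both theorems follow.
\end{proof}

\section{Absolute Brauer $p$-dimensions and examples}

\begin{proof}[Proof of Corollary~\ref{abs}]
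A finite extension of $K$ is an HDV-field whose residue field is finite
over $k$, and so has the same invariant $n$. The two bounds therefore
follow from Theorem~\ref{main}.

Every finite extension $k_1/k$ is the residue field of a finite separable
extension of $K$. To see this, write $k_1/k$ as a tower of simple
extensions and lift each minimal polynomial to a monic separable
polynomial. Hence the stated condition is necessary for $\abrd_p(K)=n$,
again by Theorem~\ref{main}.

Conversely, assume the condition. By Theorem~\ref{wild} and Lemmas
\ref{tame} and \ref{index}(b), every class of exponent $p$ over a finite
extension of $K$ has index at most $p^n$. If $\alpha$ has exponent $p^j$,
then $p^{j-1}\alpha$ thus has a separable splitting field of degree at
most $p^n$. Over this field $\alpha$ is killed by $p^{j-1}$. Induction on
$j$ gives $\ind(\alpha)\le p^{jn}$.
\end{proof}

Part (a) of the next corollary shows that Theorem~\ref{main} contains
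\cite[Theorem~2.3]{C1}. The characteristic $p$ case of part (c) is
\cite[Proposition~3.5]{C3}.

\begin{coro}\label{small}
{\rm(a)} If $n=1$, then $k$ satisfies $(Q_1)$ if and only if it is
$p$-quasilocal.

{\rm(b)} If $(K,v)$ is an HDV-field and $\Brd_p(k)<n$, then
$\Brd_p(K)=n$.

{\rm(c)} Let $K_m$, $m\ge2$, be an $m$-dimensional local field with
successive residue fields $K_{m-1},\dots,K_0$. If $K_0$ is quasifinite and
$\chr K_{m-1}=p$, then $\Brd_p(K_m)=\abrd_p(K_m)=m-1$.
\end{coro}

\begin{proof}
(a) Classes of exponent $p$ over $k$ have index $p$, by
Lemma~\ref{index}(b). So $p$-quasilocality is the case $j=1$ of $(Q_1)$.
Assume it. Let $\chi\in X(k)$ have order $p^j$, and let $p^j\beta=0$. Then
$p^{j-1}\beta=(p^{j-1}\chi,a)$ for some $a\in k^*$, so $\beta-(\chi,a)$
is killed by $p^{j-1}$. By induction on $j$, this difference is split by
the cyclic extension defined by $p\chi$. Hence the extension defined by
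$\chi$ splits $\beta$.

(b) The hypothesis implies $(Q_1)$.

(c) We have $[K_i:K_i^p]=p^i$ for $i<m$, and $K_1$ is $p$-quasilocal
\cite[Ch.~XIII, Sect.~3]{Se}. So $\Brd_p(K_2)=1$, by (a) and
Theorem~\ref{main}. Induction using (b) gives $\Brd_p(K_m)=m-1$. Finite
extensions of $K_m$ are fields of the same kind.
\end{proof}

Finally we show that, already for $n=2$, the case $j=1$ of $(Q_1)$ does
not imply the others. The construction uses Merkurjev's method of towers
of function fields \cite{M}. Its second step adapts an argument of Tignol
\cite{Ti}.

\begin{prop}\label{example}
There is a field $k$ of characteristic $2$ with $[k:k^2]=4$ that has the
following property. Over every HDV-field $K$ with residue field $k$, all
Brauer classes of exponent $2$ have index at most $4$, but $\Brd_2(K)=3$.
\end{prop}

\begin{proof}
Let $F_0=\FF_2(w)((x_1))((x_2))$. Choose $\chi_1,\chi_2\in X(\FF_2(w))$
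such that $2\chi_1$ and $\chi_2$ are the Artin--Schreier characters of $w$
and $w^3$. Put $\beta=(\chi_1,x_1)+(\chi_2,x_2)$. Call an extension $F$
of $F_0$ \emph{admissible} if $L=F\otimes_{\FF_2}\FF_{16}$ is a field and
$\beta_L$ has exponent $4$ and index $8$. By Lemma~\ref{tame}, $F_0$ is
admissible. Unions of chains of admissible fields are admissible. We give
two ways to enlarge an admissible field $F$ to an admissible field $F'$.
In both, $L'=F'\otimes_{\FF_2}\FF_{16}$ is clearly a field.

\emph{Step 1.} Let $\eta\in\Br(F)$ have exponent $2$ and index greater
than $2$. Let $F'$ be the function field of the generalized
Severi--Brauer variety of right ideals of reduced dimension $2$ in the
division algebra representing $\eta$. Then $\ind(\eta_{F'})\le2$. The
index reduction formula for these varieties \cite{MPW} reads
\[
\ind(\theta_{L'})=\gcd\bigl(\ind(\theta),\,2\ind(\theta+\eta_L)\bigr),
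\qquad\theta\in\Br(L).
\]
As $\beta_L+\eta_L$ has exponent $4$, we get $\ind(\beta_{L'})=8$. Taking
$\theta=2\beta_L$ gives $2\beta_{L'}\ne0$. So $F'$ is admissible.

\emph{Step 2.} Let $a,b,c\in F$ be $2$-independent, and put
$F'=F(t,u)(\sqrt{c+at^2+bu^2})$ with indeterminates $t,u$. Then $a,b,c$
become $2$-dependent in $F'$. We claim that if $\Theta\in d(L)$ and
$\Theta\otimes_LL'$ is not a division algebra, then $\Theta$ contains the
field $M=L(\sqrt a,\sqrt b,\sqrt c)$, which has degree $8$ over $L$.

We first make an observation. Let $E$ have characteristic $2$, let
$\Sigma\in d(E)$ and $f_0,f_1\in E^*$, and suppose that
$\xi\in\Sigma(u)$ satisfies $\xi^2=f_0+f_1u^2$. Left ideals of
$\Sigma[u]$ are principal, so $\Sigma[u]+\Sigma[u]\xi=\Sigma[u]h$ for
some $h\ne0$. This module is stable under right multiplication by $\xi$,
whence $h\xi h^{-1}\in\Sigma[u]$. Comparing degrees gives
$h\xi h^{-1}=\xi_0+\xi_1u$ with $\xi_0,\xi_1\in\Sigma$. Squaring shows
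that $\xi_0$ and $\xi_1$ are commuting square roots of $f_0$ and $f_1$.

Under the hypothesis of the claim, $L'$ embeds in $\Theta(t,u)$. By the
observation with $E=L(t)$, the algebra $\Theta(t)$ contains commuting
square roots of $b$ and $c+at^2$. Purely transcendental extensions
preserve indices, so $L(\sqrt b)$ halves the index of $\Theta$ and embeds
in it. Let $\Theta_1$ be its centralizer. By the Skolem--Noether theorem,
$\Theta_1(t)$ contains a square root of $c+at^2$. The observation with
$E=L(\sqrt b)$ now proves the claim.

The division algebra representing $\beta_L$ does not contain $M$.
Otherwise $M\subset L^{1/2}$ would be a maximal subfield, and
Lemma~\ref{index}(b) would give $2\beta_L=0$. The division algebra
representing $2\beta_L$ has degree at most $4$, so it does not contain
$M$ either. Both remain division algebras over $L'$, and $F'$ is
admissible.

By transfinite iteration of the two steps we obtain an admissible field
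$k$ over which every class of exponent $2$ has index $2$, and in which any
three elements are $2$-dependent. Thus $[k:k^2]\le4$. Equality holds by
Lemma~\ref{index}(b), since a finite extension of $k$ has a class of
exponent $4$ and index $8$.

Let $K$ be an HDV-field with residue field $k$. Its classes of exponent
$2$ have index at most $4$, by Lemma~\ref{tame} if they are tame and by
Theorem~\ref{wild} if they are wild. On the other hand, $\beta_k$ and the
cyclic quartic extension $k\FF_{16}/k$ violate $(Q_1)$ for $j=2$. Hence
$\Brd_2(K)=3$, by Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} R. Aravire, B. Jacob, \emph{$p$-algebras over maximally
complete fields} (with an appendix by J.-P. Tignol), Proc. Sympos. Pure
Math. 58, Part 2 (1995), 27--49.

\bibitem{BH} N. Bhaskhar, B. Haase, \emph{Brauer $p$-dimension of
complete discretely valued fields}, Trans. Amer. Math. Soc. 373 (2020),
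3709--3732.

\bibitem{C1} I.D. Chipchakov, \emph{Henselian discrete valued stable
fields}, Turkish J. Math. 46 (2022), 1735--1748; arXiv:1802.10193.

\bibitem{C2} I.D. Chipchakov, \emph{On the Brauer $p$-dimension of
Henselian discrete valued fields of residual characteristic $p>0$},
J. Pure Appl. Algebra 226 (2022); arXiv:1611.03931.

\bibitem{C3} I.D. Chipchakov, \emph{On index-exponent relations over
Henselian fields with local residue fields}, Serdica Math. J. 44 (2018);
arXiv:1401.2005.

\bibitem{GS} P. Gille, T. Szamuely, \emph{Central Simple Algebras and
Galois Cohomology}, Cambridge Univ. Press, 2006.

\bibitem{HW} Y.-S. Hwang, A.R. Wadsworth, \emph{Correspondences between
valued division algebras and graded division algebras}, J. Algebra 220
(1999), 73--114.

\bibitem{JW} B. Jacob, A.R. Wadsworth, \emph{Division algebras over
Henselian fields}, J. Algebra 128 (1990), 126--179.

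\bibitem{Ka} K. Kato, \emph{A generalization of local class field theory
by using $K$-groups. I}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 26
(1979), 303--376.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The
Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem{Lam} T.Y. Lam, \emph{A First Course in Noncommutative Rings},
2nd ed., Springer, 2001.

\bibitem{M} A.S. Merkurjev, \emph{Simple algebras and quadratic forms},
Math. USSR Izv. 38 (1992), 215--221.

\bibitem{MPW} A.S. Merkurjev, I.A. Panin, A.R. Wadsworth, \emph{Index
reduction formulas for twisted flag varieties, I}, $K$-Theory 10 (1996),
517--596.

\bibitem{PS} R. Parimala, V. Suresh, \emph{Period-index and $u$-invariant
questions for function fields over complete discretely valued fields},
Invent. Math. 197 (2014), 215--235.

\bibitem{Se} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem{Sr} S. Srimathy, \emph{On Milnor $K$-theory in the imperfect
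residue case and applications to period-index problems},
arXiv:2510.03603.

\bibitem{Ti} J.-P. Tignol, \emph{R\'eduction de l'indice d'une alg\`ebre
simple centrale sur le corps des fonctions d'une quadrique}, Bull. Soc.
Math. Belg. S\'er. A 42 (1990), 735--745.

\bibitem{TW} J.-P. Tignol, A.R. Wadsworth, \emph{Value functions and
associated graded rings for semisimple algebras}, Trans. Amer. Math. Soc.
362 (2010), 687--726.

\bibitem{TY} I.L. Tomchin, V.I. Yanchevskij, \emph{On defects of valued
division algebras}, St. Petersburg Math. J. 3 (1992), 631--647.

\bibitem{Z} Y. Zhao, \emph{Brauer $p$-dimension of henselian discretely
valued fields over characteristic $p>0$}, arXiv:2410.02938.

\end{thebibliography}
\end{document}
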